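\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand\EE{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\RR{\mathbb{R}}
\newcommand\cN{\mathcal{N}}
\newcommand\cP{\mathcal{P}}
\newcommand\one{\mathbf{1}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Characterization of the Harnack inequality]{A Characterization of the Harnack Inequality for Kimura Diffusions with Measurable Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which generalized Kimura diffusions with bounded measurable coefficients and inward-pointing drift satisfy the scale-invariant Harnack inequality up to the boundary, corners included. The inequality holds if and only if the process spends no time on the boundary and the averages of each weight, over the parabolic boxes adjacent to its face, are bounded away from zero. We also determine the Harnack constant up to a power: it lies between two powers of the number of dyadic layers over which the weights accumulate unit mass. Examples show that the two powers cannot be made equal, and that without a sign condition no criterion in terms of the drift alone exists.
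\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:Intro}
In the diffusion models of Population Genetics, allele frequencies move in a domain with corners, and the variance of the motion transverse to a face vanishes linearly at that face. The generators are the generalized Kimura operators of \cite{EM1}. Let $n\geq1$, $m\geq0$, $N:=n+m$ and $S:=[0,\infty)^n\times\RR^m$. For $z=(x,y)\in S$, set $\lambda_i(z):=\sqrt{x_i}$ if $i\leq n$, and $\lambda_i(z):=1$ if $i>n$. Near a corner, such an operator can be written as
\begin{equation}
\label{eq:L}
Lu=\sum_{i,j=1}^N a_{ij}(t,z)\lambda_i(z)\lambda_j(z)u_{z_iz_j}+\sum_{i=1}^N b_i(t,z)u_{z_i}.
\end{equation}
We call $b_1,\dots,b_n$ the \emph{weights} of $L$.

Epstein and Pop \cite[Theorems 7.7 and 7.8]{EP} proved that nonnegative solutions of $u_t=Lu$ satisfy a scale-invariant Harnack inequality. Their operators have smooth, time-independent coefficients, and each $b_i$ has a positive lower bound on the face $\{x_i=0\}$. Some positivity is indispensable, since $u=x_1$ is a solution when $b_1\equiv0$. In this article we find exactly how much is needed, with no regularity of the coefficients, and we estimate the Harnack constant from both sides.

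\begin{assump}[Coefficients of the operator $L$]
\label{assump:Coeff}
The symmetric matrix $a=(a_{ij})$ and the functions $b_i$ are Borel measurable on $\RR\times S$. There is a constant $\Lambda\geq1$ such that $\Lambda^{-1}I\leq a\leq\Lambda I$ and $|b_i|\leq\Lambda$ for all $i$.
\end{assump}

This assumption is in force throughout. We say that the drift is \emph{inward-pointing} if
\begin{equation}
\label{eq:Inward}
b_i\geq-\Lambda\sqrt{x_i},\qquad i=1,\dots,n.
\end{equation}
After enlarging $\Lambda$, this holds if each weight is nonnegative within a fixed distance of its face, or is Lipschitz and nonnegative on its face.

\begin{defn}[$L$-diffusions]
A \emph{solution of the martingale problem} started at $P=(t,z)$ is a law $\PP$ on continuous paths $\xi(s)=(t-s,Z(s))$, $s\geq0$, in $\RR\times S$, such that $Z(0)=z$ and $\varphi(Z(s))-\int_0^sL\varphi(\xi(s'))\,ds'$ is a martingale for all $\varphi\in C^2_c(\RR^N)$. It is \emph{non-sticky} if $Z$ almost surely spends zero time on $\partial S$. An \emph{$L$-diffusion} is a Borel, strong Markov family $\{\PP^P\}$ of solutions, one for each starting point. It is non-sticky if all its members are.
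\end{defn}

Uniqueness for the martingale problem is not assumed. If each $b_i$ is positive on its face, then every solution is non-sticky (Remark \ref{rmk:Nonsticky}).

Let $w(z):=(\sqrt{x_1},\dots,\sqrt{x_n},y)$ and $\rho(z,z'):=|w(z)-w(z')|$. Let $B_r(z)\subset S$ be the open ball for $\rho$. For $P=(t,z)$, set
$$
Q_r(P):=(t-r^2,t]\times B_r(z),\qquad Q_r^-(P):=Q_r(t-2r^2,z).
$$
These cylinders contain their portion of $\partial S$. We write $\tau(Q)$ for the exit time of $\xi$ from $Q$. Measures of sets, integrals and Lebesgue spaces on $\RR\times S$ refer to $dt\,dw$.

\begin{defn}[Probabilistic solutions and the Harnack constant]
Fix an $L$-diffusion. A Borel function $u:\bar Q\to[0,\infty)$ is a \emph{probabilistic solution} on the cylinder $Q$ if $u(P)=\EE^P u(\xi(\tau(Q)))$ for all $P\in Q$. The \emph{Harnack constant} $H$ is the least number such that
\begin{equation}
\label{eq:Harnack}
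\sup_{Q_r^-(P_0)}u\leq H\inf_{Q_r(P_0)}u
\end{equation}
for all $P_0\in\RR\times S$, all $r\in(0,1]$ and all probabilistic solutions on $Q_{2r}(P_0)$. If there is no such number, we set $H=\infty$.
\end{defn}

We next introduce the quantity that governs $H$. Fix $i\leq n$ and write $v=(w_j)_{j\neq i}$. A \emph{box of size $r$} in the $i$-th face is a set
$$
\Delta=(t-r^2,t)\times\prod_{j\neq i}(v_j,v_j+r),\qquad 0<r\leq1,
$$
where $v_j\geq0$ for $j\leq n$. Let $\widehat\Delta:=\Delta\times\{0\leq w_i<r\}$. Let $\langle f\rangle_\Delta(x_i)$ be the mean of $f$ over $\Delta$ with respect to $dt\,dv$, at fixed $x_i$.

\begin{defn}[Mean weight and depth]
With infima taken over all $i\leq n$ and all boxes in the $i$-th face, set
$$
\beta:=\inf\frac1{|\widehat\Delta|}\int_{\widehat\Delta}b_i^+,\qquad
\Sigma(T):=\inf\int_{4^{-T}r^2}^{r^2}\langle b_i^+\rangle_\Delta(x_i)\,\frac{dx_i}{x_i}.
$$
The \emph{depth} $\cN$ of $L$ is the least positive integer $T$ with $\Sigma(T)\geq1$, and $\cN=\infty$ if there is none.
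\end{defn}

The depth is finite exactly when $\beta>0$ (Lemma \ref{lem:Depth}). Our main result is

\begin{thm}[Characterization of the Harnack inequality]
\label{thm:Main}
Suppose that \eqref{eq:Inward} holds.
\begin{enumerate}
\item[1.] An $L$-diffusion has $H<\infty$ if and only if it is non-sticky and $\beta>0$.
\item[2.] There is a constant $C=C(n,m,\Lambda)$ such that every non-sticky $L$-diffusion satisfies
\begin{equation}
\label{eq:Main}
C^{-1}\cN^{1/C}\leq H\leq C\cN^{C}.
\end{equation}
\item[3.] If $\beta>0$, then a non-sticky $L$-diffusion exists.
\end{enumerate}
\end{thm}

Thus neither the second-order coefficients nor the tangential drift enter the criterion, and no additional condition arises at the corners. If $b_i\geq\bar b>0$ for $x_i\leq\eps\leq1$, then $\cN\leq1+1/\bar b+\log(1/\eps)$. This recovers the Harnack inequality of \cite{EP}, since cylinders of other shapes are reached by chaining \eqref{eq:Harnack}. But the weights may also vanish on most of every neighborhood of the boundary. For instance, if $b_i$ is the indicator of $\bigcup_{k\in\mathbb Z}\{4^k\leq x_i\leq4^{k+\eps}\}$, then $\cN$ is of order $1/\eps$.

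Two natural strengthenings of Theorem \ref{thm:Main} are false. The constant $H$ is in general not comparable to any function of $\cN$ (Example \ref{exmp:Powers}), and condition \eqref{eq:Inward} cannot be dropped (Example \ref{exmp:Sign}). For weights of arbitrary sign, Theorem \ref{thm:Escape} gives a characterization in terms of the process. We do not attempt to optimize the exponents in \eqref{eq:Main}.

The same criterion governs the elliptic inequality. Suppose that the coefficients, and the law of $Z$ under $\PP^{(t,z)}$, do not depend on $t$. Let $H_e\geq1$ be the least constant such that $\sup_{B_r(z_0)}u\leq H_e\inf_{B_r(z_0)}u$ for all $z_0$, all $r\leq1$ and all functions $u(z)=\EE^z[g(Z(\tau));\tau<\infty]$. Here $\tau$ is the exit time from $B_{2r}(z_0)$, and $g\geq0$ is bounded and Borel.

\begin{thm}[The elliptic Harnack inequality]
\label{thm:Elliptic}
Suppose that $N\geq2$ and that \eqref{eq:Inward} holds. For a non-sticky, time-homogeneous $L$-diffusion, \eqref{eq:Main} holds with $H_e$ in place of $H$. In particular, the elliptic and parabolic Harnack inequalities are equivalent.
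\end{thm}

Our last theorem makes no reference to a process. It allows unbounded lower-order terms, among them the logarithmic drifts of \cite{EM2,EP}.

\begin{thm}[Strong solutions and singular drifts]
\label{thm:Strong}
Suppose that \eqref{eq:Inward} holds and that $\cN<\infty$. There is a finite exponent $\alpha=\alpha(n,m,\Lambda,\cN)$ with the following property. Let $r\leq1$, $Q:=Q_{3r}(P_0)$ and $\theta\in L^\alpha(Q;\RR^N)$. Let $u\in C(Q)$ be nonnegative, with $u_t$, $u_{z_i}$ and $\lambda_i\lambda_ju_{z_iz_j}$ in $L^\alpha(Q)$, and suppose that
$$
u_t=Lu+\sum_{i=1}^N\lambda_i\theta_iu_{z_i}\quad\hbox{a.e. in }Q.
$$
Then \eqref{eq:Harnack} holds with a constant depending only on $n,m,\Lambda,\cN$ and $\|\theta\|_{L^\alpha(Q)}$. When $\theta=0$, the constant is at most $C\cN^C$, where $C=C(n,m,\Lambda)$.
\end{thm}

\subsection{Outline of the article}
In \S\ref{sec:Prelim} we collect estimates valid for all solutions of the martingale problem. In \S\ref{sec:Escape} we show that the Harnack inequality is equivalent to uniform escape from the boundary. The lower bound in \eqref{eq:Main} is proved in \S\ref{sec:Lower}, and the upper bound in \S\ref{sec:Upper}. Existence and strong solutions are treated in \S\ref{sec:Existence}, and the examples are in \S\ref{sec:Examples}.

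The main difficulty in \eqref{eq:Main} is that the weights may be carried by layers at relative distance $2^{-\cN}$ from a face. Interior estimates lose a factor exponential in $\cN$ there. We avoid this loss by using the tangential coordinates, which remain nondegenerate up to the face, to obtain occupation estimates in a layer with no such dependence on its distance to the face. For the upper bound we then consider a nearly extremal cylinder, where the probability of escape is close to its infimum $p$. There the total expected drift is at most of order $p$, while each layer that carries weight contributes an amount linear in $p$. Summing over many layers gives a contradiction unless $p$ is at least a power of $1/\cN$. Corners are handled by induction on their codimension.

\subsection{Comparison with previous research}
Besides \cite{EP}, the Harnack inequality at corners was proved by Epstein and Mazzeo \cite{EM2}, using Moser's method, for positive weights with a logarithmic modulus of continuity. Boundary estimates for smooth operators in which some weights vanish identically are given in \cite{EP2}. For measurable coefficients, Daskalopoulos and Lee \cite{DL} proved a Harnack inequality when $n=m=1$. Zhang and Du \cite{ZD} proved hitting and H\"older estimates in an orthant of any dimension, taking the existence of the process as a hypothesis. Both works require a pointwise positive lower bound for the weights. To our knowledge, the sufficiency of an averaged condition, its necessity, and the two-sided estimate \eqref{eq:Main} are new.

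Several of our tools are borrowed. Moving the process away from the boundary and then applying interior estimates is the strategy of \cite[Theorem 6.4]{ABBP} and \cite{ZD}. Lemma \ref{lem:Landis} is a version of the argument of Landis and of Krylov and Safonov \cite{KS}. Decompositions like that of Lemma \ref{lem:Blocks} are used by Krylov \cite[\S3]{Kr20}, who follows an idea of Fabes and Stroock \cite{FS}. The use of Girsanov's theorem for lower-order terms comes from Sturm \cite{St} and \cite{EP}.

\subsection{Notations and conventions}
The letters $c,C$ denote positive constants that depend only on $n,m,\Lambda$, unless stated otherwise. We write $Z=(X,Y)$, $W:=w(Z)$ and $d(z):=\min_{i\leq n}w_i$. The unit vector $\mathbf e$ has its first $n$ entries equal to $1/\sqrt n$. Once $i$ is fixed, $V:=(W_j)_{j\neq i}$. We abbreviate $\int_Jf(\xi(s))\,ds$ to $\int_Jf$ when $J$ is a set of times. For $P=(t,z)$, let
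$$
Q_r^*(P):=\left(t-\tfrac72r^2,t-\tfrac32r^2\right]\times B_{3r/2}(z),
$$
so that $Q_r^-(P)\subset Q_r^*(P)\subset Q_{2r}(P)$. These sets have measure comparable to $r^{N+2}$, and their intersections with $\{d<\eps r\}$ have measure at most $C\eps r^{N+2}$. A pair $(P,r)$ is \emph{$i$-regular} if $0<r\leq1$ and $w_j\geq4r$ for all $j\leq n$ with $j\neq i$.

\section{Estimates for solutions of the martingale problem}
\label{sec:Prelim}
In this section and the next, the weights may have any sign. Under a solution, $Z$ has drift $b$, and $d\langle Z_i,Z_j\rangle=2a_{ij}\lambda_i\lambda_j\,ds$. For $j\leq n$, the drift of $W_j$ is $(2b_j-a_{jj})/(4W_j)$ while $W_j>0$. We use the following consequence repeatedly. If $h\leq1$, any group of coordinates of $W$ is an It\^o process with covariance rate between $cI$ and $CI$, and drift at most $C/h$, as long as those of them with index at most $n$ stay above $h$.

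A \emph{stable family} assigns to each $P$ a possibly empty set $\cP(P)$ of solutions started at $P$, with the following property. For each member and each bounded stopping time $\zeta$, the conditional law of $\xi(\zeta+\cdot)$ given the past belongs almost surely to $\cP(\xi(\zeta))$. An $L$-diffusion is a stable family. So are the family of all solutions and the family $\cP_0$ of all non-sticky solutions; see \cite[\S6.1]{SV}.

\begin{rmk}[Positive weights]
\label{rmk:Nonsticky}
Let $\ell^x_s$ be the local time of $X_i$, which is right-continuous in $x$. The occupation formula gives $\int_0^\infty\ell^x_s\,dx/x\leq2\Lambda s$, so $\ell^0_s=0$. Tanaka's formula gives $\ell^0_s=2\int_0^sb_i\one_{\{x_i=0\}}$. Hence no time is spent on a face on which $b_i>0$.
\end{rmk}

We rely on two known estimates for nondegenerate processes.

\begin{lem}[Krylov's estimates]
\label{lem:Krylov}
Let $U$ be a process in $\RR^k$, $k\geq0$, with $U(0)=0$. Let $\tau$ be the first time that $|U|=h$ or $s=2h^2$. Suppose that, until $\tau$, $U$ is an It\^o process with covariance rate between $K^{-1}I$ and $KI$, and drift at most $K/h$. There are constants $C,\kappa\geq1$, depending only on $k$ and $K$, such that for Borel $\Gamma\subset\RR^{1+k}$ and $q:=h^{-k-2}|\Gamma|$,
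\begin{equation}
\label{eq:K_upper}
\EE\int_0^\tau\one_\Gamma(s,U(s))\,ds\leq Cq^{1/(k+1)}h^2.
\end{equation}
If $\Gamma\subset[h^2,2h^2)\times\{|u|<h/2\}$, then also
\begin{equation}
\label{eq:K_lower}
\EE\int_0^\tau\one_\Gamma(s,U(s))\,ds\geq C^{-1}q^\kappa h^2.
\end{equation}
\end{lem}

See \cite[\S2.2]{Kr80} for \eqref{eq:K_upper} and \cite[Theorem 3.5]{Kr21} for \eqref{eq:K_lower}. To match the setting of these references, rescale to $h=1$ and continue $U$ after $\tau$ as a Brownian motion. For \eqref{eq:K_lower} with $k=1$, adjoin an independent Brownian coordinate. The case $k=0$ is trivial.

\begin{lem}[Exit times]
\label{lem:Exit}
Let $\PP$ be a solution started at $P$, let $r\leq1$, and let $\zeta\leq\tau:=\tau(Q_r(P))$ be a stopping time. Then $\PP(\zeta=\tau)\leq Cr^{-2}\EE\zeta$. In particular, $\EE\tau\geq cr^2$.
\end{lem}

\begin{proof}
Let $\psi(z'):=\sum_{i\leq n}(x_i'-x_i)^2/(x_i+r^2)+|y'-y|^2$. On $B_r(z)$ we have $x_i'\leq2(x_i+r^2)$, so $L\psi\leq C$. Since $|x_i'-x_i|\geq|w_i'-w_i|\max\{|w_i'-w_i|,w_i\}$, we have $\psi\geq cr^2$ where $\rho(z,z')=r$. Hence $cr^2\PP(\zeta=\tau)\leq\EE[\psi(Z(\zeta))+\zeta]\leq C\EE\zeta$.
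\end{proof}

\begin{lem}[Tubes]
\label{lem:Tube}
Let $\gamma:[0,T]\to\RR^N$ and $h:[0,T]\to(0,1]$ be Lipschitz, with $\min_{j\leq n}\gamma_j\geq2h$ and $|\gamma'|+|h'|\leq K/h$. For every solution with $W(0)=\gamma(0)$,
$$
\PP\big(|W-\gamma|<h\hbox{ on }[0,T]\big)\geq\exp\Big(-C_K\int_0^Th^{-2}\,ds\Big),\qquad C_K=C_K(n,m,\Lambda,K).
$$
\end{lem}

\begin{proof}
Let $U:=(W-\gamma)/h$ and $G:=1-|U|^2$. Until $G$ vanishes, $U$ has covariance rate comparable to $h^{-2}I$ and drift at most $C(1+K)h^{-2}$. The drift of $G^3$ is therefore at least
$$
h^{-2}G\big(c(1-G)-C(1+K)G\big)\geq-C_Kh^{-2}G^3.
$$
Thus $G^3\exp(C_K\int_0^sh^{-2})$, stopped when $G=0$, is a submartingale started at $1$.
\end{proof}

The next lemma converts estimates on small cylinders into estimates over long times.

\begin{lem}[Blocks]
\label{lem:Blocks}
Let $\cP$ be a stable family and let $F\subset\RR\times S$ be closed. For $P\in F$, let $D(P)$ be a cylinder of radius at most $2$, which depends continuously on $P$ and contains $Q_{h_0}(P)$, for a fixed $h_0>0$. Let $f$ be bounded and Borel, with
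$$
\EE\int_0^{\tau(D(P))}f\geq0,\qquad\forall\,P\in F,\quad\forall\,\PP\in\cP(P).
$$
Let $\zeta$ be a bounded stopping time. There is a random set $J\supset\{s<\zeta:\xi(s)\in F\}$ such that $\EE\int_Jf\geq0$ for every member of $\cP$. It is a finite union of non-overlapping intervals, called blocks. Each block begins at a time $s<\zeta$ with $\xi(s)\in F$, and ends at the next exit from $D(\xi(s))$.
\end{lem}

\begin{proof}
Begin each block at the first visit to $F$ at or after the end of the preceding block, provided that this visit occurs before $\zeta$. Continuity of the paths makes the number of blocks finite. By stability, the integral of $f$ over each block has nonnegative conditional expectation. Since $|J|\leq\zeta+4$, we may sum over the blocks.
\end{proof}

\begin{lem}[Change of drift]
\label{lem:Girsanov}
Let $\PP$ be a non-sticky solution, and let $\theta$ be a Borel vector field with $\EE\exp(3\Lambda\int_0^T|\theta|^2)\leq K$. There is a law $\PP_\theta$, equivalent to $\PP$, under which $Z_i$ has drift $b_i+\lambda_i\theta_i$ on $[0,T]$. For every event $A$,
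$$
\PP(A)^2\leq K\PP_\theta(A),\qquad \PP_\theta(A)^2\leq K\PP(A).
$$
\end{lem}

\begin{proof}
Let $dM_i:=\one_{\{\lambda_i>0\}}\lambda_i^{-1}(dZ_i-b_i\,ds)$. Non-stickiness gives $d\langle M_i,M_j\rangle=2a_{ij}\,ds$. Set $U:=\frac12\int_0^T(a^{-1}\theta)\cdot dM$, so that $\langle U\rangle\leq\frac\Lambda2\int_0^T|\theta|^2$. By the theorems of Novikov and Girsanov, the density $E:=\exp(U-\langle U\rangle/2)$ defines $\PP_\theta$. The Cauchy--Schwarz inequality bounds both $\EE E^2$ and $\EE E^{-1}$ by $(\EE e^{6\langle U\rangle})^{1/2}\leq K$. A second application gives the two inequalities.
\end{proof}

\section{Escape from the boundary and the Harnack inequality}
\label{sec:Escape}
In this section we reduce the Harnack inequality to the following property. Let $\delta,p\in(0,1]$. A solution $\PP$ started at $P$ \emph{escapes at scale $r$ with parameters $(\delta,p)$} if
$$
\PP\big(d(Z(s))\geq\delta r\hbox{ for some }s\leq\tau(Q_r(P))\big)\geq p.
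$$
A family has the \emph{escape property with constant $\delta$} if all its members escape at all scales $r\leq1$ with parameters $(\delta,\delta)$.

\begin{thm}[Weights of arbitrary sign]
\label{thm:Escape}
For an $L$-diffusion, the following are equivalent.
\begin{enumerate}
\item[(a)] $H<\infty$.
\item[(b)] The escape property holds with some constant $\delta$.
\item[(c)] There are $c_0\in(0,1]$ and $\kappa\geq1$ such that, for all $P_0$, $r\leq1$, $P\in Q_r(P_0)$ and compact $\Gamma\subset Q_r^*(P_0)$,
\begin{equation}
\label{eq:Hit}
\PP^P\big(\xi\hbox{ hits $\Gamma$ before leaving }Q_{2r}(P_0)\big)\geq c_0\big(r^{-N-2}|\Gamma|\big)^\kappa.
\end{equation}
\item[(d)] There are $K,\gamma>0$ such that, for all members of the family, all $r\leq1$ and all Borel $\Gamma$,
\begin{equation}
\label{eq:Occupation}
\EE\int_0^{r^2}\one_\Gamma\leq Kr^2\big(r^{-N-2}|\Gamma|\big)^\gamma.
\end{equation}
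\end{enumerate}
If they hold, then the diffusion is non-sticky and $H\leq C\delta^{-C}$.
\end{thm}

We prove the theorem with the aid of four lemmas. It matters in \S\ref{sec:Upper} that the first of them is linear in $p$.

\begin{lem}[An occupation estimate from below]
\label{lem:Below}
There is $\kappa=\kappa(n,m,\Lambda)\geq1$ with the following property. Let $r\leq1$, and let $\PP$ be a solution started at $P\in\overline{Q_r(P_0)}$ which escapes at scale $r/8$ with parameters $(\delta,p)$. If $\Gamma\subset Q_r^*(P_0)$ is Borel and $|\Gamma|\geq qr^{N+2}>0$, then
$$
\EE\int_0^{\tau(Q_{2r}(P_0))}\one_\Gamma\geq cp(\delta q)^\kappa r^2.
$$
Consequently, $\xi$ hits $\Gamma$ before leaving $Q_{2r}(P_0)$ with probability at least $cp(\delta q)^\kappa$.
\end{lem}

\begin{proof}
Write $P_0=(t_0,z_0)$, and note that $q\leq C$. Let $\eps:=c\delta q$, with $c$ so small that $\eps\leq\delta/8$ and that $\Gamma':=\Gamma\cap\{d\geq\eps r\}$ has measure at least $qr^{N+2}/2$. Let $h:=\eps r/16$. Cover $\Gamma'$ by at most $C(r/h)^{N+2}$ sets
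$$
(t'-2h^2,t'-h^2]\times B_{h/4}(z'),\qquad (t'-h^2,z')\in Q_r^*(P_0),\quad d(z')\geq\eps r.
$$
Fix one which meets $\Gamma$ in measure at least $cqh^{N+2}$.

With probability at least $p$, the process reaches a point $(t'',z'')$ with $d(z'')\geq\eps r$, without leaving $\overline{Q_{r/8}(P)}$. Restart it there, and note that $T:=t''-t'\in[r^2/4,7r^2/2]$. With $w':=w(z')$ and $w'':=w(z'')$, define
$$
g(s):=\big(\eps^2r^2+\min\{s,T-s\}\big)^{1/2},\qquad
\gamma(s):=w''+\frac sT(w'-w'')+\frac{g(s)-\eps r}8\,\mathbf e.
$$
Then $g\leq3r/2$, $\min_{j\leq n}\gamma_j\geq g/(8\sqrt n)$, $|\gamma'|+|g'|\leq C/g$ and $\int_0^Tg^{-2}\,ds\leq C\log(1/\eps)$. The tube of radius $g/(64\sqrt n)$ about $\gamma$ lies in $B_{2r}(z_0)$. By Lemma \ref{lem:Tube}, the process follows it with probability at least $\eps^C$, and so arrives in $\{t'\}\times B_{h/4}(z')$. From there, \eqref{eq:K_lower} gives an expected time of at least $cq^Ch^2$ in $\Gamma$ before the exit from $Q_{2r}(P_0)$. Multiplying the three bounds proves the estimate. The last assertion follows because the exit time is at most $4r^2$.
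\end{proof}

\begin{lem}[From hitting estimates to the Harnack inequality]
\label{lem:Landis}
For each $P$, let $\PP^P$ be any law on continuous paths $\xi(s)=(t-s,Z(s))$ started at $P$, and suppose that (c) holds. Let $r\leq1$, and let $u\geq0$ be bounded and Borel on the closure of $Q:=Q_{2r}(P_0)$. Suppose that $u(P)=\EE^Pu(\xi(\zeta))$ for all $P\in Q$ and all stopping times $\zeta\leq\tau(Q)$. Then \eqref{eq:Harnack} holds with the constant $Cc_0^{-C}$, where $C=C(N,\kappa)$.
\end{lem}

\begin{proof}
Fix $P^+\in Q_r(P_0)$ and write $Q^*:=Q_r^*(P_0)$. Stopping on compact subsets of $\{u>A\}$ gives
\begin{equation}
\label{eq:Weak}
Ac_0\big(r^{-N-2}|\{u>A\}\cap Q^*|\big)^\kappa\leq u(P^+),\qquad A>0.
\end{equation}
Choose $c_1=c_1(N)\leq1/2$ so that $|Q_h^*(P)|\geq3c_1h^{N+2}$ for all $P$ and $h$. Set $\pi:=c_0c_1^\kappa$, $\nu:=(N+2)\kappa$ and $\vartheta:=\pi/(4\nu)$. On $Q^*$, define
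$$
\omega(t,z):=\min\Big\{\tfrac32r-\rho(z,z_0),\big(t-t_0+\tfrac72r^2\big)^{1/2}\Big\},\qquad M:=\sup_{Q^*}(\omega/r)^\nu u<\infty.
$$
Let $P\in Q^*$ and $h:=\vartheta\omega(P)$. The closure of $Q_{2h}(P)$ lies in $Q^*$, and $\omega\geq(1-2\vartheta)\omega(P)$ on it. If $A>\pi^{-1}(r/h)^\nu u(P^+)$, then \eqref{eq:Weak} shows that $\{u\leq A\}\cap Q_h^*(P)$ has a compact subset of measure at least $c_1h^{N+2}$. The process from $P$ hits this subset before leaving $Q_{2h}(P)$ with probability at least $\pi$. Hence $u(P)\leq A+(1-\pi)\sup_{\overline{Q_{2h}(P)}}u$, and it follows that
$$
M\leq\pi^{-1}\vartheta^{-\nu}u(P^+)+(1-\pi)(1-2\vartheta)^{-\nu}M.
$$
Since $(1-2\vartheta)^\nu\geq1-\pi/2$, the last coefficient is at most $1-\pi/2$. Thus $M\leq2\pi^{-2}\vartheta^{-\nu}u(P^+)$. Finally, $\omega\geq r/2$ on $Q_r^-(P_0)$.
\end{proof}

\begin{lem}[From the Harnack inequality to escape]
\label{lem:Converse}
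If an $L$-diffusion has $H<\infty$, then its members escape at all scales $r\leq1$ with parameters $(1/(8\sqrt n),c/H)$.
\end{lem}

\begin{proof}
Let $\tau:=\tau(Q_r(P))$, $h:=r/(8\sqrt n)$ and $u(P'):=\PP^{P'}(d(Z(\tau))\geq h)$. This is a probabilistic solution on $Q_r(P)$. Take $P'=(t-r^2/2,z')\in Q^-_{r/2}(P)$, where $w(z')=w(z)+r\mathbf e/4$. Lemma \ref{lem:Tube}, applied to the constant tube of radius $h$ about $z'$, gives $u(P')\geq c$. Hence $u(P)\geq c/H$.
\end{proof}

\begin{lem}[An occupation estimate from above]
\label{lem:Above}
If a stable family has the escape property with constant $\delta$, then it satisfies \eqref{eq:Occupation}, with $K$ and $\gamma$ depending only on $n,m,\Lambda,\delta$.
\end{lem}

\begin{proof}
We first bound the time spent near the boundary. For $j\geq0$, let
$$
h_j:=(\delta/8)^jr,\qquad T_j:=r^2+\sum_{l\geq j}h_l^2\leq3r^2,\qquad I_j:=\EE\int_0^{T_j}\one_{\{d\leq h_j\}}.
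$$
Let $F:=\{d\leq h_{j+1}\}$, $h:=h_j/2$ and $D(P):=Q_h(P)$. With probability at least $\delta$, the process from $P\in F$ reaches $\{d\geq\delta h/2\}$ within $\overline{Q_{h/2}(P)}$. The cylinder of radius $\delta h/8$ at the point reached lies in $D(P)\setminus F$. By Lemma \ref{lem:Exit}, Lemma \ref{lem:Blocks} therefore applies to $f=\one_{F^c}-c\delta^3$. For $\zeta=T_{j+1}$, the blocks lie in $\{s\leq T_j:d(Z(s))\leq h_j\}$, and so
$$
I_{j+1}\leq\EE\int_J\one_F\leq(1-c\delta^3)\EE|J|\leq(1-c\delta^3)I_j.
$$
Thus $\EE\int_0^{r^2}\one_{\{d\leq\eps r\}}\leq K'\eps^{\gamma'}r^2$ for $\eps\leq1$, where $K',\gamma'>0$ depend on $n,m,\Lambda,\delta$.

Now let $|\Gamma|\leq qr^{N+2}$, with $0<q\leq1$. Take $F:=\{d\geq\eps r\}$ and $D(P):=Q_{\eps r/2}(P)$. By \eqref{eq:K_upper} and Lemma \ref{lem:Exit}, Lemma \ref{lem:Blocks} applies to $f=C\eps^{-2}q^{1/(N+1)}-\one_\Gamma$. For $\zeta=r^2$ we have $|J|\leq2r^2$. Therefore
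$$
\EE\int_0^{r^2}\one_\Gamma\leq\big(K'\eps^{\gamma'}+C\eps^{-2}q^{1/(N+1)}\big)r^2,
$$
and we choose $\eps=q^{1/(4N+4)}$. For larger sets, \eqref{eq:Occupation} is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Escape}]
Lemma \ref{lem:Converse} shows that (a) implies (b). Lemma \ref{lem:Below} shows that (b) implies (c), with $\kappa=\kappa(n,m,\Lambda)$ and $c_0=c\delta^{\kappa+1}$. Assume (c), and let $u$ be a probabilistic solution on $Q=Q_{2r}(P_0)$. By the strong Markov property, Lemma \ref{lem:Landis} applies to $u_k(P):=\EE^P\min\{u(\xi(\tau(Q))),k\}$. Letting $k\to\infty$ gives (a) and the bound for $H$.

Lemma \ref{lem:Above} shows that (b) implies (d). Conversely, apply (d) to $\Gamma=Q_r(P)\cap\{d<\delta r\}$. By Lemma \ref{lem:Exit}, the expected time in $\{d\geq\delta r\}$ before $\tau(Q_r(P))$ is at least $(c-K(C\delta)^\gamma)r^2$. For small $\delta$ this gives (b). Finally, (d) and the Markov property imply non-stickiness, because $\RR\times\partial S$ is a null set.
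\end{proof}

\section{The lower bound for the Harnack constant}
\label{sec:Lower}
The goal of this section is to show that escape from the faces forces the depth to be small. No sign condition is used for this.

\begin{prop}[Escape bounds the depth]
\label{prop:Lower}
Let $\delta,p\in(0,1]$. Suppose that, for each $i\leq n$ and each $i$-regular pair $(P,r)$ with $x_i=0$, there is a solution started at $P$ under which $W_i$ reaches $\delta r$ by the time $\tau(Q_r(P))$ with probability at least $p$. Then $\cN\leq C(\delta p)^{-C}$.
\end{prop}

\begin{lem}[Properties of the depth]
\label{lem:Depth}
For positive integers $T,T'$, we have $\Sigma(T+T')\geq\Sigma(T)+\Sigma(T')$. Moreover, $\beta\geq2^{-\cN-1}$ and $\cN\leq C\beta^{-2}$.
\end{lem}

\begin{proof}
Up to a null set, a box of size $r$ is a disjoint union of boxes of size $2^{-T}r$. This gives the first claim. The integral defining $\Sigma(T)$ equals $2\int_{2^{-T}r}^r\langle b_i^+\rangle_\Delta\,dw_i/w_i$. Hence
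$$
2(\beta-2^{-T}\Lambda)\leq\Sigma(T)\leq2^{T+1}\beta.
$$
The second inequality gives the bound for $\beta$. If $\beta>0$, the first gives $\Sigma(T)\geq\beta$ for $T=\lceil\log_2(2\Lambda/\beta)\rceil$, and so $\cN\leq T\lceil1/\beta\rceil\leq C\beta^{-2}$.
\end{proof}

In the next lemma, the constant is independent of the height $h$ of the layer.

\begin{lem}[Occupation of a layer]
\label{lem:Layer}
Let $(P,r)$ be $i$-regular, $0<h\leq r$ and $0<q\leq1$. Let $\Gamma\subset A_h:=\{h/2\leq w_i\leq h\}$ be Borel, with $|\Gamma|\leq qhr^{N+1}$. Every solution started at $P$ satisfies
$$
\EE\int_0^{\tau(Q_r(P))}\one_\Gamma\leq Cq^{1/(2N+2)}r^2.
$$
\end{lem}

\begin{proof}
Consider the continuous function
$$
\mu(t',v'):=h^{-N-2}\big|\{(t'',w_i'',v'')\in\Gamma:|t''-t'|<h^2,\ |v''-v'|<h\}\big|.
$$
By Fubini's theorem, $\int\mu\leq Cqr^{N+1}$. So $G:=\{\mu>\sqrt q\}$ has measure at most $C\sqrt q\,r^{N+1}$. Apply \eqref{eq:K_upper} to the process $V$, which has dimension $N-1$. The expected time before $\zeta:=\tau(Q_r(P))$ during which $(t-s,V(s))\in G$ is at most $Cq^{1/(2N)}r^2$.

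For the remaining time, let $F:=A_h\cap\overline{Q_r(P)}\cap\{\mu\leq\sqrt q\}$ and $D(P'):=Q_{h/4}(P')$. For $P'\in F$, we have $d\geq h/4$ on $D(P')$ and $|\Gamma\cap D(P')|\leq\sqrt q\,h^{N+2}$. By \eqref{eq:K_upper} and Lemma \ref{lem:Exit}, Lemma \ref{lem:Blocks} applies to $f=Cq^{1/(2N+2)}-\one_\Gamma$. Since $|J|\leq2r^2$, the estimate follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Lower}]
Let $\Delta$ be a box of size $R$ in the $i$-th face. Let $P$ be the point of that face at the spatial center and final time of $\Delta$, and let $r:=R/8$. Then $(P,r)$ is $i$-regular, and $Q_r(P)\subset\widehat\Delta$ up to a null set. Set
$$
\bar x:=\delta^2r^2,\qquad T:=\Big\lceil\frac{4\Lambda}{p\delta^2}\Big\rceil,\qquad \ell:=T\log4,\qquad \phi(x):=\int_0^x\log^+\frac{4^Tx'}{\bar x}\,dx'.
$$
On $[0,\bar x]$ we have $0\leq\phi'\leq\ell$ and $x\phi''\leq1$. Also $\phi(\bar x)\geq\bar x(\ell-1)\geq\bar x\ell/2$. Let $\zeta$ be the first time that $X_i=\bar x$ or $\xi$ leaves $Q_r(P)$. It\^o's formula gives
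$$
\frac{p\bar x\ell}2\leq\EE\phi(X_i(\zeta))\leq\Lambda r^2+\ell\,\EE\int_0^\zeta b_i^+\one_{\{x_i\geq4^{-T}\bar x\}}.
$$
By the choice of $T$, the last expectation is at least $p\bar x/4$. Put $\eta:=p\delta^2/(8T)$. For some $h=2^{-k}\delta r$ with $0\leq k<T$, we obtain $\EE\int_0^\zeta b_i^+\one_{A_h}\geq2\eta r^2$.

The expected time in $\Gamma:=\{b_i>\eta\}\cap A_h\cap Q_r(P)$ before $\zeta$ is then at least $\eta r^2/\Lambda$. Lemma \ref{lem:Layer} gives $|\Gamma|\geq c\eta^{2N+2}hr^{N+1}$, and so
$$
\int_{h^2/4}^{h^2}\langle b_i^+\rangle_\Delta\frac{dx_i}{x_i}\geq\frac{2\eta|\Gamma|}{hR^{N+1}}\geq c\eta^{2N+3}.
$$
Since $\Delta$ was arbitrary, $\Sigma(T+\lceil\log_2(8/\delta)\rceil)\geq c\eta^{2N+3}$. Superadditivity completes the proof.
\end{proof}

Lemma \ref{lem:Converse} and Proposition \ref{prop:Lower} show that every $L$-diffusion satisfies
\begin{equation}
\label{eq:Lower}
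\cN\leq CH^C.
\end{equation}
The elliptic counterpart is

\begin{lem}[The elliptic Harnack constant]
\label{lem:Elliptic}
If $N\geq2$, every time-homogeneous $L$-diffusion satisfies $H_e\leq H$ and $\cN\leq CH_e^C$.
\end{lem}

\begin{proof}
The functions in the definition of $H_e$ are probabilistic solutions, by the strong Markov property. Hence $H_e\leq H$.

Suppose that $H_e<\infty$. Let $(P,R)$ be $i$-regular, with $P=(t,z)$ and $x_i=0$. For $r\leq R/2$, let $\tau$ be the exit time from $B_{2r}(z)$, and let $u(z'):=\PP^{z'}(\tau<\infty,\ W_i(\tau)\geq r/2)$. Take $z'$ with $w_i(z')=3r/4$ and with the other coordinates of $z$. Apply Lemma \ref{lem:Tube} to a tube of radius $r/8$ along which $w_i$ increases by $3r$ in time $r^2$. It gives $u(z')\geq c$, so $u(z)\geq c/H_e$.

Choose an index $j\neq i$. For a large constant $C$, the process $\exp(C(W_j-w_j(z))/r)$ is bounded until $\tau$ and has drift at least $cr^{-2}$. Thus $\EE^z\tau\leq Cr^2$. Take $r=c'R/\sqrt{H_e}$, with $c'$ so small that $\PP^z(\tau>R^2)\leq u(z)/2$. Then Proposition \ref{prop:Lower} applies with $\delta=r/(2R)$ and $p=c/H_e$.
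\end{proof}

\section{The upper bound for the Harnack constant}
\label{sec:Upper}
The main result of this section is

\begin{prop}[The depth controls escape]
\label{prop:Upper}
Suppose that \eqref{eq:Inward} holds and that $\cN<\infty$. Then the family $\cP_0$ of all non-sticky solutions has the escape property with constant $c\cN^{-C}$.
\end{prop}

In the three lemmas that follow we assume that $b_i\geq0$ for all $i\leq n$. The first is an estimate of Hopf type.

\begin{lem}[A barrier at a face]
\label{lem:Hopf}
There is $\delta_0=\delta_0(n,m,\Lambda)\in(0,1/2]$ with the following property. Let $(P,r)$ be $i$-regular, let $\PP$ be a solution started at $P$, and set
\begin{equation}
\label{eq:pi}
\pi:=\PP\big(W_i(s)\geq\delta_0r\hbox{ for some }s\leq\tau(Q_r(P))\big).
\end{equation}
Suppose that $w_i<\delta_0r$. Let $\zeta_1$ be the first time that $W_i=\delta_0r$ or $|V(s)-v|^2+s=r^2/16$. Then $\EE X_i(\zeta_1)\leq\pi r^2$.
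\end{lem}

\begin{proof}
Let $G:=(|V(s)-v|^2+s)/r^2$. Let $\zeta_2$ be the first time that $W_i=\delta_0r$ or $G=1/4$, so that $\zeta_1\leq\zeta_2\leq\tau(Q_r(P))$. Until $\zeta_2$, the drift and the variance rate of $G$ are bounded by $Cr^{-2}$. The drift of
$$
\Psi:=X_i\Big(1+\frac{W_i}{\delta_0r}-8G\Big)
$$
is therefore at least
$$
b_i\Big(1+\frac{3W_i}{2\delta_0r}-8G\Big)+\Big(\frac3{4\Lambda\delta_0}-C\Big)\frac{W_i}r.
$$
Here we applied It\^o's formula to the convex $C^1$ function $x^{3/2}$. For small $\delta_0$, this drift is nonnegative wherever $\Psi>0$. By Tanaka's formula, $\Psi^+$ is a submartingale until $\zeta_2$.

At $\zeta_1$ we have $\Psi\geq X_i/2$. At $\zeta_2$ we have $\Psi\leq0$ if $G=1/4$. Otherwise $W_i=\delta_0r$ and $\Psi\leq2\delta_0^2r^2\leq r^2/2$. The estimate follows.
\end{proof}

Let $p_*\in[0,1]$ be the infimum of the probabilities \eqref{eq:pi} over all $i\leq n$, all $i$-regular pairs $(P,r)$ and all $\PP\in\cP_0(P)$.

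\begin{lem}[Escape from the corners]
\label{lem:Corners}
If $\beta>0$, then $p_*>0$, and $\cP_0$ has the escape property with constant $cp_*^C$.
\end{lem}

\begin{proof}
Let $\kappa$ be the exponent in Lemma \ref{lem:Below}. For $\eta\in(0,1]$, consider the following statement:
\begin{quote}
$(D_\eta)$ If $i\leq n$, $w_i\leq h\leq1$, and $\PP\in\cP_0(P)$ escapes at scale $h/8$ with parameters $(\delta,\delta)$, then $\EE\int_0^{\tau(Q_{2h}(P))}b_i\geq4\eta\delta^{\kappa+1}h^2$.
\end{quote}
We show that it implies the escape property, and then verify it twice.

\setcounter{step}{0}
\begin{step}[$(D_\eta)$ implies the escape property with constant $c\eta^C$]
Let $d_k(z)$ be the $k$-th smallest of $w_1,\dots,w_n$, so that $d_1=d$, and let $d_{n+1}:=\infty$. We prove by induction that every $\PP\in\cP_0(P)$ escapes at every scale $r\leq\min\{1,d_k(z)\}$, with parameters $(\delta_k,\delta_k)$. We may take $\delta_1=1$.

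Assume the assertion for some $k\leq n$, and let $r\leq\min\{1,d_{k+1}(z)\}$. Set $\eta_k:=\eta\delta_k^{\kappa+1}$ and $\ell:=c_1\sqrt{\eta_k}\,r$, where $c_1\leq1/8$ is chosen below. Let $\zeta$ be the first time that $d_k(Z)\geq\ell$ or $\xi$ leaves $Q_{r/2}(P)$. We claim that
\begin{equation}
\label{eq:zeta}
\EE\zeta\leq16c_1^2r^2.
\end{equation}
We may assume that $d_k(z)<\ell$. Let $i$ be the index of the smallest of $w_1,\dots,w_n$ at $z$. The $n-k$ largest of these coordinates remain at least $r/2>\ell$ on $\overline{B_{r/2}(z)}$. Hence $w_i\leq d_k$ at all points of this ball where $d_k\leq\ell$.

For $\eps>0$, let $F:=\overline{Q_{r/2}(P)}\cap\{\eps\leq d_k\leq\ell\}$ and $D(P'):=Q_{2d_k(z')}(P')$. By the induction hypothesis and $(D_\eta)$, Lemma \ref{lem:Blocks} applies to $f=b_i-\eta_k$. We have $W_i\leq\ell$ before $\zeta$, and $W_i\leq3\ell$ on the blocks. So all blocks end before the first time $\zeta'$ at which $W_i=4\ell$ or $s=r^2$. Since $b_i\geq0$,
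$$
\eta_k\,\EE\int_0^\zeta\one_{\{d_k\geq\eps\}}\leq\eta_k\,\EE|J|\leq\EE\int_0^{\zeta'}b_i\leq\EE X_i(\zeta')\leq16\ell^2.
$$
Let $\eps\to0$. Because $\PP$ is non-sticky, we obtain \eqref{eq:zeta}.

If $c_1$ is small, Lemma \ref{lem:Exit} shows that $\zeta<\tau(Q_{r/2}(P))$ with probability at least $1/2$. On this event, $d_k(Z(\zeta))\geq\ell$ and $Q_\ell(\xi(\zeta))\subset Q_r(P)$. The induction hypothesis at scale $\ell$ now gives the assertion for $k+1$, with $\delta_{k+1}=c_1\sqrt{\eta_k}\,\delta_k$. After $n$ steps, $\delta_{n+1}\geq c\eta^C$.
\end{step}

\begin{step}[Proof that $p_*>0$]
In the setting of $(D_\eta)$, let $R:=h/(4\sqrt N)$ and
$$
\Delta:=(t-2h^2-R^2,t-2h^2)\times\prod_{j\neq i}(w_j,w_j+R).
$$
The closure of $\widehat\Delta$ lies in $Q_h^*(P)$. The set $\widehat\Delta\cap\{b_i\geq\beta/2\}$ has measure at least $c\beta h^{N+2}$. So Lemma \ref{lem:Below} gives $(D_\eta)$ with $\eta=c\beta^{\kappa+1}$, and by Step 1, $\cP_0$ has the escape property.

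Every $Q^*_{r/2}(P)$ contains a set of measure at least $cr^{N+2}$ on which $w_i\geq r/2\geq\delta_0r$. Another application of Lemma \ref{lem:Below} gives $p_*>0$.
\end{step}

\begin{step}[Proof of $(D_\eta)$ with $\eta=cp_*^C$]
Keep the box $\Delta$, and let $r':=R/8$. Let $\Gamma$ consist of the points $P'$ in the closure of $\widehat\Delta$ for which $(P',r')$ is $i$-regular and $x_i'\leq p_*(\delta_0r')^2/2$. This set is compact, and $|\Gamma|\geq c\sqrt{p_*}\,h^{N+2}$. By Lemma \ref{lem:Below}, it is hit before the exit from $Q_{2h}(P)$ with probability at least $c\delta^{\kappa+1}p_*^{\kappa/2}$.

Restart the process at $P'\in\Gamma$. Let $\zeta$ be the first time that $W_i=\delta_0r'$ or $\xi$ leaves $Q_{r'}(P')\subset Q_{2h}(P)$. By the definition of $p_*$,
$$
\EE\int_0^\zeta b_i=\EE X_i(\zeta)-x_i'\geq p_*(\delta_0r')^2/2.
$$
This proves $(D_\eta)$ with $\eta=cp_*^{1+\kappa/2}$.
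\end{step}
Steps 1 and 3 give the stated constant.
\end{proof}

The lower bound for $p_*$ in Step 2 is a power of $\beta$, which can be exponentially small in $\cN$. We now improve it, using only the fact that it is positive.

\begin{lem}[Escape from the faces]
\label{lem:Faces}
If $\cN<\infty$, then $p_*\geq c\cN^{-C}$.
\end{lem}

\begin{proof}
Write $p:=p_*$. By Lemmas \ref{lem:Depth} and \ref{lem:Corners}, $p>0$, and we may assume that $p<1/2$. Choose $i$, an $i$-regular pair $(P,r)$ and $\PP\in\cP_0(P)$ for which $\pi\leq2p$. Then $w_i<\delta_0r$. Let $\zeta_1$ be as in Lemma \ref{lem:Hopf}. We take $\kappa$ large enough to serve in both \eqref{eq:K_lower} and Lemma \ref{lem:Below}.

\setcounter{step}{0}
\begin{step}[Estimates from above]
Lemma \ref{lem:Hopf} gives
\begin{equation}
\label{eq:Total}
\EE\int_0^{\zeta_1}b_i\leq\EE X_i(\zeta_1)\leq2pr^2.
\end{equation}
For $0<h<r$, let $\phi(x_i):=\int_0^{x_i}\log^+(x'/h^2)\,dx'$. Since $b_i\geq0$, we have $L\phi\geq\Lambda^{-1}\one_{\{w_i>h\}}$. Also $\phi\leq2x_i\log(r/h)$ for $x_i\leq r^2$. It\^o's formula and \eqref{eq:Total} give
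\begin{equation}
\label{eq:High}
\EE\int_0^{\zeta_1}\one_{\{w_i>h\}}\leq Cpr^2\log(r/h).
\end{equation}
\end{step}

\begin{step}[The contribution of one layer]
Let $R:=c_2r$, with $c_2=c_2(n,m,\Lambda)$ small. Set $t_1:=t-\frac32(r/8)^2$ and
$$
\Delta:=(t_1-R^2,t_1)\times\prod_{j\neq i}(v_j,v_j+R).
$$
Let $M$ be a positive integer, and let $h=2^{-k}R$, with $0\leq k<M$. Let $\Gamma\subset\Delta\times\{h/2<w_i\leq h\}$ be Borel, with $|\Gamma|\geq qhR^{N+1}>0$. We claim that
\begin{equation}
\label{eq:One_layer}
\EE\int_0^{\zeta_1}\one_\Gamma\geq c_3\,p\,q^\kappa\big(q^\kappa-C_3Mp\big)r^2,
\end{equation}
where $c_3$ and $C_3$ depend only on $n,m,\Lambda$. Consider the continuous function
$$
\mu(t',v'):=h^{-N-2}\big|\{(t'',w_i'',v'')\in\Gamma:2h^2<t'-t''<3h^2,\ |v''-v'|<h\}\big|.
$$
We have $\mu\leq C$ and $\int\mu\geq cqR^{N+1}$. Moreover, $\mu$ vanishes unless $|t'-t_1|\leq3R^2$ and $|v'-v|\leq(\sqrt N+1)R$. So, for a small $c'$, the compact set $G:=\{\mu\geq c'q\}$ has measure at least $cqR^{N+1}$. If $c_2$ is small, then
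$$
G\subset\big(t-2(r/8)^2,t-(r/8)^2\big]\times\{|v'-v|<r/16\}.
$$
Let $\zeta_0$ be the first time that $|V-v|=r/8$ or $s=r^2/32$. By \eqref{eq:K_lower} applied to $V$, the process $(t-s,V(s))$ spends an expected time of at least $cq^\kappa r^2$ in $G$ before $\zeta_0$.

Until $\zeta_0$ we have $|V-v|^2+s\leq3r^2/64$. Hence $\zeta_1<\zeta_0$ only if $W_i$ reaches $\delta_0r$ inside $Q_r(P)$, which has probability at most $2p$. Set $\zeta:=\min\{\zeta_0,\zeta_1\}$ and $F:=G\times\{w_i\leq h\}$. Using \eqref{eq:High} and $\log(r/h)\leq CM$, we obtain
\begin{equation}
\label{eq:Time_F}
\EE\int_0^\zeta\one_F\geq(cq^\kappa-CMp)r^2.
\end{equation}

For $P'\in F$, let $P_0'$ be its projection onto $\{x_i=0\}$, and let $D(P'):=Q_{2h}(P_0')$. Then $P'\in\overline{Q_h(P_0')}$ and $|\Gamma\cap Q_h^*(P_0')|\geq c'qh^{N+2}$. The pair $(P',h/8)$ is $i$-regular. By the definition of $p_*$, every member of $\cP_0(P')$ escapes at scale $h/8$ with parameters $(\delta_0,p)$. By Lemma \ref{lem:Below}, Lemma \ref{lem:Blocks} applies to $f=\one_\Gamma-cpq^\kappa$.

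On the blocks, $W_i\leq2h$ and $|V-v|^2+s\leq(r/8+2h)^2+r^2/32+4h^2$. Thus, for small $c_2$, they all end before $\zeta_1$. It follows that
$$
\EE\int_0^{\zeta_1}\one_\Gamma\geq cpq^\kappa\,\EE|J|\geq cpq^\kappa\,\EE\int_0^\zeta\one_F,
$$
and \eqref{eq:Time_F} gives \eqref{eq:One_layer}.
\end{step}

\begin{step}[Summation over the layers]
Let $M$ be a multiple of $\cN$, so that $\Sigma(M)\geq M/\cN$. Let $\bar b_k$ be the mean of $b_i$ over $\Delta\times\{2^{-k-1}R<w_i\leq2^{-k}R\}$. This layer contributes at most $2\bar b_k$ to the integral defining $\Sigma(M)$. Hence $\sum_{k<M}\bar b_k\geq M/(2\cN)$.

Since $\bar b_k\leq\Lambda$, at least $M/(4\Lambda\cN)$ of these layers have $\bar b_k\geq1/(4\cN)$. In each of them, Step 2 applies to the set where $b_i\geq1/(8\cN)$, with $q:=1/(16\Lambda\cN)$. The layers are disjoint, so \eqref{eq:Total} and \eqref{eq:One_layer} give
$$
2p\geq\frac{M}{32\Lambda\cN^2}\,c_3\,p\,q^\kappa\big(q^\kappa-C_3Mp\big).
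$$
Dividing by $p>0$, we find that $q^\kappa-C_3Mp\leq C\cN^2q^{-\kappa}/M$. Let $M$ be the least multiple of $\cN$ for which the right-hand side is at most $q^\kappa/2$. Then $M\leq C\cN^{2\kappa+2}$, and
$$
p\geq\frac{q^\kappa}{2C_3M}\geq c\cN^{-3\kappa-2}.
$$
\end{step}
This is the required bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Upper}]
For nonnegative weights, combine Lemmas \ref{lem:Corners} and \ref{lem:Faces}. In general, let $L^+$ be obtained from $L$ by replacing each weight by its positive part. It has the same depth as $L$. Set $\theta_i:=b_i^-/\sqrt{x_i}$ if $i\leq n$ and $x_i>0$, and $\theta_i:=0$ otherwise. By \eqref{eq:Inward}, $|\theta_i|\leq\Lambda$.

Let $\PP$ be a non-sticky solution for $L$. The laws in Lemma \ref{lem:Girsanov}, restricted to $[0,T]$, are consistent as $T$ increases. They define a non-sticky solution for $L^+$, which escapes with parameters $(\delta,\delta)$, where $\delta=c\cN^{-C}$. Lemma \ref{lem:Girsanov} with $T=1$ shows that $\PP$ escapes with parameters $(\delta,c\delta^2)$.
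\end{proof}

\section{Existence of diffusions and strong solutions}
\label{sec:Existence}
In this section we construct a non-sticky diffusion and finish the proofs of the theorems in \S\ref{sec:Intro}. Suppose that \eqref{eq:Inward} holds and that $\cN<\infty$. By Proposition \ref{prop:Upper} and Lemma \ref{lem:Above}, every non-sticky solution satisfies \eqref{eq:Occupation}. Fix $\alpha_0>\max\{1/\gamma,N+2\}$. Integrating over the level sets of $f$, we obtain
\begin{equation}
\label{eq:Lp}
\EE\int_0^{r^2}|f|\leq Kr^{2-(N+2)/\alpha_0}\|f\|_{L^{\alpha_0}},\qquad r\leq1.
\end{equation}
Here $\alpha_0$ and $K$ depend only on $n,m,\Lambda$ and an upper bound for $\cN$. By conditioning, a similar estimate holds on every bounded time interval.

\begin{prop}[Existence]
\label{prop:Existence}
If \eqref{eq:Inward} holds and $\beta>0$, then there is a non-sticky $L$-diffusion.
\end{prop}

\begin{proof}
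We approximate $L$, pass to the limit, and make a Markov selection.

\setcounter{step}{0}
\begin{step}[Approximation]
By Lusin's theorem, $(a,b)$ is continuous on a closed set $F_k$ whose complement has measure at most $k^{-N-3}$. Extend it continuously from $F_k$, and project onto the convex set of values allowed by Assumption \ref{assump:Coeff}. Then replace each extended weight $\tilde b_i$ by
$$
b_i^k:=\max\big\{\tilde b_i,\ -\Lambda w_i,\ \Lambda\min\{1,3-2kw_i\}\big\}.
$$
The resulting operator $L^k$ has continuous coefficients and satisfies \eqref{eq:Inward}. It agrees with $L$ on $F_k\cap\{d\geq2/k\}$. Also $b_i^k\geq b_i$ on $F_k$, and $b_i^k=\Lambda$ where $w_i\leq1/k$. Treating boxes of size at most $1/k$ and greater than $1/k$ separately, we see that the mean weight of $L^k$ is at least $\beta-\Lambda/k$. By Lemma \ref{lem:Depth}, \eqref{eq:Lp} holds for $L$ and for all $L^k$ with $k$ large, with common constants.

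Extend the coefficients of $L^k$ and the $\lambda_i$ to $\RR^N$ by replacing each $x_i$ with $x_i^+$. They are continuous and grow at most linearly, so the martingale problem has a solution from every point \cite[\S5.3]{EK}. Where $x_i<0$, the process $X_i$ has positive drift and no martingale part. Hence a solution started in $S$ stays in $S$. It is non-sticky by Remark \ref{rmk:Nonsticky}.
\end{step}

\begin{step}[Compactness]
Let $\PP_k$ be non-sticky solutions for $L^k$, or for $L$ itself, started at points $P_k\to P$. The growth bounds make the sequence tight. Any limit $\PP$ inherits \eqref{eq:Lp} on bounded time intervals, first for continuous $f$ of compact support and then for Borel $f$. In particular, it spends no time on $\partial S$.

Let $\varphi\in C_c^2(\RR^N)$. On bounded time intervals, $L^k\varphi\to L\varphi$ in $L^{\alpha_0}$, and $L\varphi$ can be approximated in $L^{\alpha_0}$ by bounded continuous functions. By \eqref{eq:Lp}, the errors caused by these approximations are small uniformly under the $\PP_k$ and $\PP$. We may therefore pass to the limit in the martingale identities, and $\PP\in\cP_0(P)$.
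\end{step}

\begin{step}[Selection]
Thus the sets $\cP_0(P)$ are nonempty and compact, and depend upper semicontinuously on $P$. They are convex, and are preserved by conditioning and by concatenation at stopping times \cite[\S6.1]{SV}. Krylov's selection theorem provides a Borel, strong Markov selection from any family with these properties; see \cite{Kr73} and the proof in \cite[\S12.2]{SV}.
\end{step}
The selection is a non-sticky $L$-diffusion.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:Main} and \ref{thm:Elliptic}]
The lower bound in \eqref{eq:Main} is \eqref{eq:Lower}. The upper bound follows from Proposition \ref{prop:Upper} and Theorem \ref{thm:Escape}. The latter also shows that $H<\infty$ implies non-stickiness. With Lemma \ref{lem:Depth}, this proves parts 1 and 2 of Theorem \ref{thm:Main}. Part 3 is Proposition \ref{prop:Existence}. Theorem \ref{thm:Elliptic} follows from \eqref{eq:Main} and Lemma \ref{lem:Elliptic}.
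\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Strong}]
Let $\alpha:=6\alpha_0$, let $\{\PP^P\}$ be a non-sticky $L$-diffusion, and let $\tau:=\tau(Q_{2r}(P_0))$. We first justify It\^o's formula for $u(\xi)$ until $\tau$.

Mollify $u$ in the variables $(t,z)$, averaging only over earlier times and larger values of each $x_i$. The mollifications $u^\eps$ are smooth on $\overline{Q_{2r}(P_0)}$ and converge uniformly to $u$ there. Since $\lambda_i$ is nondecreasing in $x_i$, the function $|\lambda_i\lambda_ju^\eps_{z_iz_j}|$ is bounded by the mollification of $|\lambda_i\lambda_ju_{z_iz_j}|$. It follows that $u^\eps_t$, $u^\eps_{z_i}$ and $\lambda_i\lambda_ju^\eps_{z_iz_j}$ converge to the corresponding expressions for $u$, almost everywhere and in $L^\alpha(dt\,dz)$. The density of $dw$ with respect to $dz$ is locally in $L^{3/2}$, so they also converge in $L^{2\alpha_0}(dt\,dw)$. By \eqref{eq:Lp}, both the drift term and the stochastic integral in It\^o's formula converge.

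Extend $\theta$ by zero. By \eqref{eq:Lp}, there is $r_0>0$ such that $3\Lambda\EE^P\int_0^{r_0^2}|\theta|^2\leq1/2$ for all $P$. It depends only on $n,m,\Lambda,\cN$ and $\|\theta\|_{L^\alpha(Q)}$. Khas'minskii's lemma and the Markov property give
$$
\EE^P\exp\Big(3\Lambda\int_0^4|\theta|^2\Big)\leq K_1:=2^{\lceil4/r_0^2\rceil}.
$$
Let $\PP^P_\theta$ be the laws from Lemma \ref{lem:Girsanov}, with $T=4$. Under them, $u(\xi)$ stopped at $\tau$ is a bounded martingale, because the equation holds almost everywhere and the process spends no time in null sets.

By Proposition \ref{prop:Upper} and Lemma \ref{lem:Below}, the laws $\PP^P$ satisfy \eqref{eq:Hit} with $c_0=c\cN^{-C}$. So the laws $\PP^P_\theta$ satisfy it with constants $c_0^2/K_1$ and $2\kappa$. Lemma \ref{lem:Landis} completes the proof. When $\theta=0$, we may take $K_1=1$.
\end{proof}

\section{Examples}
\label{sec:Examples}
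We conclude with the two examples announced in \S\ref{sec:Intro}. In both, $n=1$ and $m=0$.

\begin{exmp}[The two powers in \eqref{eq:Main} cannot be made equal]
\label{exmp:Powers}
Let $K>1$ and $0<\eps<1/32$. Compare $L_1:=x\partial_x^2+\eps\partial_x$ with $L_2:=x\partial_x^2+b\partial_x$, where $b=\eps$ on $[0,8\eps]$ and $b=K$ elsewhere. Both have depth $\cN=\lceil1/(\eps\log4)\rceil$. Theorem \ref{thm:Main} with $\Lambda=1$ shows that the Harnack constant of $L_1$ is at most $C_1\cN^{C_1}$, where $C_1$ is an absolute constant.

For $L_2$, let $u(P):=\PP^P(X(\tau)<8\eps)$, where $\tau:=\tau(Q_2(0,0))$. The process $X(s)-\eps s$ is a martingale until $X$ reaches $8\eps$, so $u(-2,0)\geq3/4$. The process $X^{1-K}$ is a martingale while $X>8\eps$, so $u(0,1/4)\leq(32\eps)^{K-1}$. Hence $H\geq\frac34(32\eps)^{1-K}$. Fix $K>C_1+1$ and let $\eps\to0$. The two operators have the same depth and satisfy Assumption \ref{assump:Coeff} with $\Lambda=K$, but the ratio of their Harnack constants is unbounded.
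\end{exmp}

\begin{exmp}[Condition \eqref{eq:Inward} cannot be dropped]
\label{exmp:Sign}
Let $b(x):=(-1)^k$ for $e^k\leq x<e^{k+1}$, $k\in\mathbb Z$, and let $b(0):=0$. This weight has finite depth. For $0<|\eps|\leq1/4$, let $a:=1/(1-2\eps)$ where $b=-1$, and $a:=1$ elsewhere. Set $L_\eps:=ax\partial_x^2+b\partial_x$. These operators all have the same drift, and $\Lambda=2$. Their scale density and speed measure are
$$
\mathfrak s'(x)=\exp\Big(-\int_1^x\frac{b}{a}\,\frac{dx'}{x'}\Big)\asymp x^{-\eps},\qquad \mathfrak m(dx)=\frac{dx}{ax\mathfrak s'(x)}\asymp x^{\eps-1}dx,
$$
with absolute implied constants.

Let $\eps>0$. The corresponding diffusion with instantaneous reflection at $0$ is a non-sticky $L_\eps$-diffusion; see \cite[\S VII.3]{RY}. Let $f(x):=\int_0^x\mathfrak m([0,x'])\mathfrak s'(x')\,dx'$. Then $f(x)\asymp x/\eps$, and $f(X(s))-s$ is a local martingale. The expected time to reach a level $h$ from below is thus at most $Ch/\eps$. This gives the escape property, so $H<\infty$ by Theorem \ref{thm:Escape}. On the other hand, the solution $t+4+f(x)$ on $Q_2(0,0)$ shows that $H\geq c/\eps$. Hence the upper bound in \eqref{eq:Main} fails as $\eps\to0$.

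Let $\eps<0$. The function $\mathfrak s(x):=\int_0^x\mathfrak s'$ is $C^1$, has locally integrable second derivative, and satisfies $\mathfrak s'(0)=0$. Under any solution of the martingale problem, $\mathfrak s(X)$ is therefore a nonnegative local martingale. A solution started at $0$ must remain there, so every $L_\eps$-diffusion has $H=\infty$. Thus, for weights that change sign, the validity of the Harnack inequality is not determined by the drift.
\end{exmp}

\end{document}
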